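\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\cha}{char}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Kscr}{\mathscr{K}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\Wtilde}{\widetilde{W}}
\newcommand{\Flag}{\mathscr{F}\hspace{-0.5mm}\ell}

\title[A short proof of finiteness]{A short proof of the finiteness theorem for affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

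\begin{document}

\begin{abstract}
Hamacher and Viehmann showed that an affine Deligne-Lusztig variety defined by a bounded condition is locally of finite type, and that it has finitely many irreducible components up to the action of the $\sigma$-centraliser. We give a short proof of their theorem in the same generality. The boundedness theorem of Rapoport-Zink and Cornut-Nicole, on which the original proof relies, is not assumed. We derive it from basic Bruhat-Tits theory, the triangle inequality and Lang's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $O_F$, uniformiser $\epsilon$ and residue field $\mathbb{F}_q$ of characteristic $p$. We write $L$ for the completed maximal unramified extension of $F$, $O_L$ for its valuation ring, $k$ for its residue field and $\sigma$ for its Frobenius over $F$.

Let $G$ be a (connected) reductive group over $F$, let $\Gscr$ be any smooth affine model of $G$ over $O_F$, and put $P=\Gscr(O_L)$. We fix a closed embedding $G\subset \mathrm{SL}_n$ over $F$. A subset of $G(L)$ is \emph{bounded} if the valuations of its matrix entries are bounded below. This property is preserved by products, inverses and $\sigma$. As $\Gscr$ is affine of finite type, $P$ is bounded and open in $G(L)$. In particular, a set which is bounded in the sense of \cite{HV}, that is, covered by finitely many double cosets of $P$ or of a parahoric subgroup, is bounded in our sense.

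The affine flag variety $\Flag_\Gscr=LG/L^+\Gscr$ over $k$ has $G(L)/P$ as its set of $k$-points. It is the union of a chain of closed subschemes $\Fcal_1\subset\Fcal_2\subset\dotsb$, which are of finite type over $k$ if $\cha F=p$, and perfect and perfectly of finite type if $\cha F=0$. Moreover, $LG\to\Flag_\Gscr$ has sections \'etale locally. For these facts see \cite[Thm.~1.4]{PR}, \cite[Cor.~9.6]{BS} and \cite[\S~1.1]{Zhu}. A subset of $\Flag_\Gscr(k)$ is closed if it meets each $\Fcal_i(k)$ in a Zariski closed set.

Fix $b\in G(L)$, and let $Z\subset LG$ be a locally closed subscheme which is invariant under $\sigma$-conjugation by $P$. The associated affine Deligne-Lusztig variety is the reduced locally closed sub-ind-scheme $X_Z(b)\subset\Flag_\Gscr$ with
\[
 X_Z(b)(k)=\{gP\in G(L)/P \mid g^{-1}b\sigma(g)\in Z(k)\}.
\]

\begin{remark}\label{rem-definition}
Choose an \'etale cover of $\Fcal_i$ over which there is a section $s$ with values in $LG$. The above set pulls back to the inverse image of $Z$ under the morphism $s^{-1}b\sigma(s)$, which is locally closed. Since \'etale maps are open, the set defines a reduced locally closed subscheme $X_i\subset\Fcal_i$. Then $X_Z(b)=\varinjlim X_i$.
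\end{remark}

The $\sigma$-centraliser $J_b(F)=\{j\in G(L)\mid jb=b\sigma(j)\}$ acts on $X_Z(b)$ from the left. The purpose of this note is to give a new proof of the main result of \cite{HV}.

\begin{theorem}[Hamacher-Viehmann]\label{thm-main}
Suppose that $Z(k)$ is bounded.
\begin{enumerate}
 \item The ind-scheme $X_Z(b)$ is a scheme. It is locally of finite type over $k$ if $\cha F=p$, and locally perfectly of finite type if $\cha F=0$.
 \item The irreducible components of $X_Z(b)$ form finitely many $J_b(F)$-orbits.
\end{enumerate}
\end{theorem}

The difficulty lies in showing that $X_Z(b)$ is bounded modulo $J_b(F)$, which is Proposition~\ref{prop-cocompact} below. Over $\mathbb{Q}_p$ this goes back to Rapoport and Zink \cite{RZ}, who reduce it to $\mathrm{GL}_n$ by Landvogt's embedding theorem. Cornut and Nicole \cite{CN} identify the building of $J_b$ with the set of points that are moved least by $b\sigma$, and then estimate the distance to this set; see \cite{Rou} and \cite{RC} for related estimates. The proof in \cite{HV} quotes these two results of \cite{CN}. It combines them with a reduction to parahoric level, functoriality of buildings and the choice of a suitable decent representative of $b$. At Iwahori level one can alternatively use the Deligne-Lusztig reduction method as developed by He \cite{He}, which rests on the theory of minimal length elements of He and Nie \cite{HN}.

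We use none of these results, and we need neither Newton points, nor the classification of $\sigma$-conjugacy classes, nor the building of $J_b$. Apart from the existence of $\Flag_\Gscr$, we quote only the standard facts listed in Section~\ref{sec-building} and the Lang-Steinberg theorem. The argument has three steps. For $z$ in a bounded set, the isometry $z\sigma$ of the building preserves a point or a line at bounded distance from a base point. Lang's theorem for a group fixing this point or line then $\sigma$-conjugates $z$ into a finite set, by a bounded element. Hence $X_Z(b)$ is covered by the $J_b(F)$-translates of one bounded closed set, and this covering is locally finite because $J_b(F)$ is locally compact. Both parts of the theorem follow, for all $\Gscr$ at once.

Each step has predecessors. Studying the displacement of the Frobenius on the building is the approach of \cite{RZ} and \cite{CN}. The proof of Lemma~\ref{lem-axis} adapts an argument of Marquis for Coxeter groups \cite[Prop.~3.4]{Mar}, which is close to Bridson's work on polyhedral isometries \cite{Bri} and to the gradient flow in \cite{HN}. Lang's theorem is applied in Levi subgroups in a similar way in \cite{GHKR}, and a statement like Proposition~\ref{prop-conjugation} is implicit in \cite{He}. The open neighbourhoods in the last step are modelled on those in \cite[Thm.~6.3]{HaV} and \cite{HV}, where rational points over a finite field are used in place of local compactness. The simplification comes from applying Lang's theorem directly along a single invariant point or line. It is then unnecessary to describe either the set of least displacement or the elements of minimal length.

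\section{Some facts about Bruhat-Tits buildings}\label{sec-building}

Let $(\Bcal,d)$ be the extended building of $G$ over $L$. It is the product of the reduced building and a Euclidean space $V$, and $G(L)\rtimes\langle\sigma\rangle$ acts on it by isometries. Choose a maximal $L$-split torus $S$, defined over $F$, whose reduced apartment contains a $\sigma$-stable alcove $\afr$ (see \cite[\S~1.10]{Tits}). Let $\Acal\subset\Bcal$ be the extended apartment of $S$, so that $\sigma\Acal=\Acal$. Let $T$ and $N$ be the centraliser and the normaliser of $S$, let $T_0$ be the parahoric subgroup of the torus $T(L)$, and let $I$ be the Iwahori subgroup of $\afr$. For each element $w$ of $\Wtilde=N(L)/T_0$ we fix a representative $\dot w\in N(L)$. After choosing an origin, we view the roots $a$ of $S$ in $G_L$ as functions on $\Acal$. Their root groups are denoted by $U_a$.

We use the following facts.

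\begin{itemize}
 \item[(B1)] Any two points $x,y\in\Bcal$ lie in an apartment $g\Acal$ with $g\in G(L)$. The space $\Bcal$ is CAT(0). Thus the segment $[x,y]$ in such an apartment is the only geodesic from $x$ to $y$, and local geodesics are geodesics. For any $x\in\Bcal$, a set $C\subset G(L)$ is bounded if and only if $Cx$ is bounded. See \cite[\S~7.4]{BT1}, \cite[Prop.~II.1.4]{BH} and \cite[4.2.19]{BT2}.

 \item[(B2)] The stabiliser of $\Acal$ in $G(L)$ is $N(L)$. It acts on $\Acal$ through the discrete group $\Wtilde$, whose action is proper and cocompact. The open subgroup $I$ fixes $\overline{\afr}\times V$ pointwise, and $G(L)=\bigcup_{w\in\Wtilde}I\dot wI$. See \cite[\S\S~1--3]{Tits} and \cite{HR}.

 \item[(B3)] Each $U_a(L)$ has a decreasing filtration by subgroups $U_a^t$, $t\in\RR$, which form a basis of neighbourhoods of $1$. The stabiliser of $x\in\Acal$ in $U_a(L)$ is $U_a^{-a(x)}$. For a non-empty subset $\Omega\subset\Acal$ put
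 \[
  U_{a,\Omega}=\bigcap_{x\in\Omega}U_a^{-a(x)},\qquad K_\Omega=\langle\, T_0,\ U_{a,\Omega}\mid a\text{ a root}\,\rangle .
 \]
 Then $K_\Omega$ fixes $\Omega$ pointwise and acts transitively on the apartments containing $\Omega$. See \cite[\S\S~7.1, 7.4]{BT1}, in particular \cite[7.4.9]{BT1}.

 \item[(B4)] Let $M\supset T$ be a Levi subgroup of $G_L$ and let $x\in\Acal$. The group generated by $T_0$ and the $U_{a,\{x\}}$, for the roots $a$ of $M$, is a parahoric subgroup of $M(L)$. Each parahoric subgroup equals $\Kscr(O_L)$ for a unique smooth affine $O_L$-model $\Kscr$ of $M$, and the special fibre of $\Kscr$ is connected. See \cite[\S\S~1.7, 4.6, 5.2]{BT2}.
\end{itemize}

The next two lemmas are well-known consequences of the completeness of $L$. We include their proofs.

\begin{lemma}\label{lem-line}
Every geodesic line $\gamma\colon\RR\to\Bcal$ lies in an apartment $g\Acal$.
\end{lemma}

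\begin{proof}
We may assume that $\gamma$ agrees on $[-1,1]$ with a line $\gamma_0\colon\RR\to\Acal$. Put $\ell=\gamma_0(\RR)$ and $\Omega_m=\gamma_0([-m,m])$ for $m\geq1$. Let $H_m$ be the normal subgroup of $K_{\Omega_m}$ generated by those $U_{a,\Omega_m}$ for which $a$ is not constant on $\ell$. The other generators of $K_{\Omega_m}$ lie in $K_\ell$, so $K_{\Omega_m}=H_mK_\ell$. If $a$ is not constant on $\ell$, then $U_{a,\Omega_m}$ shrinks to $1$ as $m\to\infty$, by (B3). The bounded group $K_{\Omega_1}$ preserves a lattice in $L^n$, so it has a basis of neighbourhoods of $1$ consisting of normal subgroups. Hence $H_m$ shrinks to $1$ as well.

Starting with $g_1=1$, we construct elements $g_{m+1}\in g_mH_m$ such that $g_m\gamma_0=\gamma$ on $[-m,m]$ for all $m$. Given $g_m$, the segment $g_m^{-1}\gamma([-m-1,m+1])$ contains $\Omega_m$. By (B1) and (B3) it lies in $u\Acal$ for some $u\in K_{\Omega_m}$. Segments extend uniquely inside $\Acal$, so $g_mu\gamma_0=\gamma$ on $[-m-1,m+1]$. This equation is unchanged if $u$ is multiplied on the right by an element of $K_\ell$. It therefore holds for some $u\in H_m$, and we put $g_{m+1}=g_mu$.

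The $g_m$ converge to some $g\in G(L)$. Stabilisers of points of $\Bcal$ are open by (B2), and thus $g\gamma_0=\gamma$.
\end{proof}

\begin{lemma}\label{lem-lang}
Let $M$ be a reductive group over $L$, let $K\subset M(L)$ be a parahoric subgroup, and let $\psi$ be a $\sigma$-semilinear automorphism of $M$ with $\psi(K)=K$. Then for each $u\in K$ there is an $h\in K$ with $h^{-1}u\psi(h)=1$.
\end{lemma}

\begin{proof}
By the uniqueness in (B4), $\psi$ extends semilinearly to the model $\Kscr$ of $K$. So it preserves $K_m=\ker(K\to\Kscr(O_L/\epsilon^m))$ for all $m\geq 0$. The quotient $K_m/K_{m+1}$ is the group of $k$-points of a connected linear algebraic group, namely of $\Kscr_k$ for $m=0$ and of its Lie algebra for $m>0$. On this group $\psi$ induces the relative $q$-Frobenius followed by an isomorphism. This is a surjective endomorphism, and it has finitely many fixed points because its differential vanishes. For such an endomorphism the map $h\mapsto h\psi(h)^{-1}$ is surjective, by the Lang-Steinberg theorem \cite[Thm.~10.1]{St}.

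Starting with $u_0=u$, we can therefore choose $h_m\in K_m$ such that $u_{m+1}=h_m^{-1}u_m\psi(h_m)$ lies in $K_{m+1}$. The convergent product $h=h_0h_1h_2\dotsm$ is as required.
\end{proof}

\section{Conjugation by bounded elements}

The following proposition is the main step of the proof.

\begin{proposition}\label{prop-conjugation}
Let $B\subset G(L)$ be bounded. There are a bounded set $C\subset G(L)$ and a finite set $\Sigma\subset\Wtilde$ such that every $z\in B$ satisfies $c^{-1}z\sigma(c)=\dot w$ for some $c\in C$ and $w\in\Sigma$.
\end{proposition}

We first fix some notation and prove two lemmas. As $\Wtilde$ acts cocompactly on $\Acal$ and transitively on the alcoves, there is a compact set $D\subset\overline{\afr}\times V$ with $\Wtilde D=\Acal$. Let $\delta$ be its diameter and fix $o\in D$. Note that $I$ fixes both $D$ and $\sigma D$ pointwise. We call the sets $gD$ with $g\in G(L)$ \emph{tiles}; they are allowed to overlap. By (B1) and (B2), each segment in $\Bcal$ is covered by finitely many tiles. For $w\in\Wtilde$ and $r\geq0$ put
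\[
 \lambda(w)=\min_{y\in D}d(y,\dot w\sigma y),\qquad s(r)=\#\{w\in\Wtilde\mid\lambda(w)\leq r\}.
\]
The number $s(r)$ is finite since $\Wtilde$ acts properly.

By an \emph{axis} of an isometry $\phi$ of $\Bcal$ we mean a set $\ell$ with $\phi\ell=\ell$ which is either a single point or a geodesic line.

\begin{lemma}\label{lem-axis}
Let $z\in G(L)$ and $\phi=z\sigma$. If $d(o,\phi o)\leq r$, then $\phi$ has an axis containing a point $x$ with $d(o,x)\leq s(r)\delta$.
\end{lemma}

\begin{proof}
Put $f(y)=d(y,\phi y)$, and let $\mu(E)$ denote the minimum of $f$ on a tile $E$. If $E=gD$ and $g^{-1}z\sigma(g)=i\dot wi'$ with $i,i'\in I$, then
\[
 f(gy)=d(y,i\dot wi'\sigma y)=d(y,\dot w\sigma y)\qquad\text{for all }y\in D.
\]
Hence $\mu(E)=\lambda(w)$. In particular, $\mu$ takes at most $s(r)$ values in $[0,r]$.

Consider sequences of tiles $D=E_1,E_2,\dotsc,E_m$ in which consecutive tiles meet and $\mu(E_1)>\dotsb>\mu(E_m)$. Since $\mu(D)\leq r$, we have $m\leq s(r)$. Take a longest such sequence, and a point $x\in E_m$ with $f(x)=\mu(E_m)$. Then $d(o,x)\leq s(r)\delta$. As the sequence cannot be prolonged, $x$ minimises $f$ on every tile containing $x$.

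If $\phi x=x$, then $\{x\}$ is an axis. Otherwise we cover $[x,\phi x]$ by finitely many tiles. They are closed, so one of them contains both $x$ and an interior point $y$ of this segment. Therefore
\[
 f(x)\leq d(y,\phi y)\leq d(y,\phi x)+d(\phi x,\phi y)=d(y,\phi x)+d(x,y)=f(x).
\]
Equality holds throughout, so $[y,\phi x]\cup[\phi x,\phi y]$ is a geodesic. Thus the path formed by the segments $\phi^e[x,\phi x]$, $e\in\ZZ$, is geodesic near $\phi x$. Applying powers of $\phi$, we see that it is geodesic near every $\phi^ex$. By (B1) it is a geodesic line, and it is preserved by $\phi$.
\end{proof}

\begin{lemma}\label{lem-normaliser}
Let $z\in G(L)$, and suppose that $z\sigma$ has an axis $\ell\subset\Acal$. Then $h^{-1}z\sigma(h)=\dot w$ for some $h\in K_\ell$ and $w\in\Wtilde$.
\end{lemma}

\begin{proof}
The roots which are constant on $\ell$ are the roots of a Levi subgroup $M\supset T$ of $G_L$. For these roots $U_{a,\ell}=U_{a,\{x\}}$, where $x$ is any point of $\ell$. Every other root takes all real values on $\ell$, so that $U_{a,\ell}=1$. By (B4), $K_\ell$ is a parahoric subgroup of $M(L)$.

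The apartment $z\Acal=z\sigma\Acal$ contains $\ell$. Hence $z\in K_\ell N(L)$ by (B3) and (B2). Since $T_0\subset K_\ell$, we can write $z=u\dot w$ with $u\in K_\ell$ and $w\in\Wtilde$. Now $\dot w\sigma=u^{-1}z\sigma$ preserves both $\Acal$ and $\ell$. So the $\sigma$-semilinear automorphism $\psi(g)=\dot w\sigma(g)\dot w^{-1}$ of $G_L$ preserves $T$ and $T_0$, permutes the roots which are constant on $\ell$, and permutes the groups $U_{a,\ell}$. It thus preserves $M$ and $K_\ell$. By Lemma~\ref{lem-lang} there is an $h\in K_\ell$ with $h^{-1}u\psi(h)=1$, and then
\[
 h^{-1}z\sigma(h)=h^{-1}u\psi(h)\,\dot w=\dot w. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-conjugation}]
By (B1) there is an $r\geq0$ with $d(o,z\sigma o)\leq r$ for all $z\in B$, and the set
\[
 C=\{c\in G(L)\mid d(o,co)\leq(s(r)+1)\delta\}
\]
is bounded. Let $\Sigma$ consist of those $w$ for which $\dot w$ lies in the bounded set $C^{-1}B\sigma(C)$. It is finite since $\Wtilde$ acts properly.

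Let $z\in B$, and choose an axis $\ell$ of $z\sigma$ and a point $x\in\ell$ as in Lemma~\ref{lem-axis}. By Lemma~\ref{lem-line}, or by (B1) if $\ell$ is a point, there is a $g\in G(L)$ with $\ell\subset g\Acal$. Multiplying $g$ on the right by an element of $N(L)$, we arrange that $g^{-1}x\in D$. Put $z'=g^{-1}z\sigma(g)$. Then $g^{-1}\ell\subset\Acal$ is an axis of $z'\sigma=g^{-1}(z\sigma)g$. Lemma~\ref{lem-normaliser} gives $h\in K_{g^{-1}\ell}$ and $w\in\Wtilde$ such that $c=gh$ satisfies $c^{-1}z\sigma(c)=\dot w$. As $h$ fixes $g^{-1}x$, we have $c^{-1}x\in D$. Hence
\[
 d(o,co)\leq d(o,x)+d(c^{-1}x,o)\leq s(r)\delta+\delta .
\]
So $c\in C$, and consequently $w\in\Sigma$.
\end{proof}

\section{Bounded subsets of the affine flag variety}

We say that a subset of $\Flag_\Gscr(k)=G(L)/P$ is bounded if its inverse image in $G(L)$ is. Since $P$ is bounded, these are exactly the images of the bounded subsets of $G(L)$.

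\begin{lemma}\label{lem-bounded}
A subset of $\Flag_\Gscr(k)$ is bounded precisely when it lies in some $\Fcal_i(k)$.
\end{lemma}

\begin{proof}
The ind-scheme $LG$ is the union of the affine closed subschemes $L_mG$ defined by the condition that $\epsilon^mg$ has integral entries. A morphism from a quasi-compact scheme to an ind-scheme factors through one of its terms. Hence each $L_mG$ maps into some $\Fcal_i$. Conversely, $\Fcal_i$ has a quasi-compact \'etale cover which lifts to $LG$, and thus to some $L_mG$. Then $\Fcal_i(k)$ lies in the image of $L_mG(k)$.
\end{proof}

\begin{lemma}\label{lem-locally-finite}
Let $Y,Y'\subset\Flag_\Gscr(k)$ be bounded, and assume that $PY=Y$. Then only finitely many distinct sets of the form $jY$ with $j\in J_b(F)$ meet $Y'$.
\end{lemma}

\begin{proof}
Let $\Ecal\subset \mathrm{M}_n(L)$ be the $F$-vector space of fixed points of the $\sigma$-linear map $v\mapsto b\sigma(v)b^{-1}$. Elements of $\Ecal$ which are independent over $F$ are independent over $L$. Indeed, a shortest relation, scaled so that one coefficient is $1$, has $\sigma$-invariant coefficients. So $\Ecal$ is a finite-dimensional normed space over the local field $F$, and $J_b(F)=\Ecal\cap G(L)$ is closed in it. A bounded subset of $J_b(F)$ is therefore relatively compact, and is covered by finitely many left cosets of the open subgroup $J_b(F)\cap P$.

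Let $\tilde Y$ and $\tilde Y'$ be the inverse images of $Y$ and $Y'$ in $G(L)$. If $jY$ meets $Y'$, then $j$ lies in the bounded set $\tilde Y'\tilde Y^{-1}$. This leaves finitely many possibilities for the coset $j(J_b(F)\cap P)$, and the coset determines $jY$.
\end{proof}

\section{Affine Deligne-Lusztig varieties}

Proposition~\ref{prop-conjugation} yields the boundedness theorem mentioned in the introduction.

\begin{proposition}\label{prop-cocompact}
For each bounded set $B\subset G(L)$ there is a bounded set $C'\subset G(L)$ with
\[
 \{g\in G(L)\mid g^{-1}b\sigma(g)\in B\}\subset J_b(F)\,C'.
\]
\end{proposition}

\begin{proof}
Take $C$ and $\Sigma$ as in Proposition~\ref{prop-conjugation}. For each $w\in\Sigma$ such that $\dot w$ is $\sigma$-conjugate to $b$, choose one $g_w\in G(L)$ with $g_w^{-1}b\sigma(g_w)=\dot w$. Let $C'$ be the union of the finitely many bounded sets $g_wC^{-1}$. If $g^{-1}b\sigma(g)\in B$, then $(gc)^{-1}b\sigma(gc)=\dot w$ for some $c\in C$ and $w\in\Sigma$. It follows that $j=gcg_w^{-1}$ lies in $J_b(F)$, and $g=jg_wc^{-1}\in jC'$.
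\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Write $X=X_Z(b)=\varinjlim X_i$ as in Remark~\ref{rem-definition}. Apply Proposition~\ref{prop-cocompact} to $B=Z(k)$, and let $Y$ be the closure of $PC'P/P$ in $\Flag_\Gscr(k)$. By Lemma~\ref{lem-bounded}, $Y$ lies in some $\Fcal_{i_0}(k)$ and is bounded. As $G(L)$ acts on $\Flag_\Gscr(k)$ by homeomorphisms, we have $PY=Y$, and
\[
 \Ycal=\{jY\mid j\in J_b(F)\}
\]
is a collection of closed sets. It covers $X(k)$ by the choice of $C'$. By Lemmas~\ref{lem-bounded} and~\ref{lem-locally-finite}, each $\Fcal_i(k)$ meets only finitely many members of $\Ycal$. In particular, any union of members of $\Ycal$ is closed.

(1) Let $x\in X(k)$. Removing from $X$ all members of $\Ycal$ which do not contain $x$, we obtain an open sub-ind-scheme $U_x\subset X$ containing $x$. The set $U_x(k)$ is covered by the finitely many members of $\Ycal$ which contain $x$. It is thus bounded, and lies in $X_i(k)$ for some $i$. For $i'\geq i$, the closed immersion $U_x\cap X_i\to U_x\cap X_{i'}$ is then bijective on $k$-points. Its target is reduced and (perfectly) of finite type, so it is an isomorphism. Hence $U_x=U_x\cap X_i$ is a scheme which is (perfectly) of finite type. The $U_x$ form an open covering of $X$, which proves the first assertion.

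(2) Let $X'$ be an irreducible component of $X$ and choose $x\in X'(k)$. The set $(X'\cap U_x)(k)$ is irreducible and dense in $X'(k)$, and it is covered by finitely many members of $\Ycal$. As these are closed, $X'(k)\subset jY$ for some $j\in J_b(F)$. Then $j^{-1}X'$ is an irreducible component of $X$ contained in the closed subscheme $X_{i_0}$. It is therefore one of the finitely many irreducible components of $X_{i_0}$.
\end{proof}

\begin{thebibliography}{GHKR}

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[Bri]{Bri} M.~Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2143--2146.

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

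\bibitem[BT1]{BT1} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[BT2]{BT2} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[CN]{CN} C.~Cornut and M.-H.~Nicole, \emph{Cristaux et immeubles}, Bull. Soc. Math. France \textbf{144} (2016), 125--143.

\bibitem[GHKR]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \emph{Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. \textbf{146} (2010), 1339--1382.

\bibitem[HR]{HR} T.~Haines and M.~Rapoport, \emph{On parahoric subgroups}, appendix to \cite{PR}.

\bibitem[HV]{HV} P.~Hamacher and E.~Viehmann, \emph{Finiteness properties of affine Deligne-Lusztig varieties}, Doc. Math. \textbf{25} (2020), 899--910; arXiv:1902.07752.

\bibitem[HaV]{HaV} U.~Hartl and E.~Viehmann, \emph{The Newton stratification on deformations of local $G$-shtukas}, J. Reine Angew. Math. \textbf{656} (2011), 87--129.

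\bibitem[He]{He} X.~He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. \textbf{179} (2014), 367--404.

\bibitem[HN]{HN} X.~He and S.~Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. \textbf{150} (2014), 1903--1927.

\bibitem[Mar]{Mar} T.~Marquis, \emph{Conjugacy classes and straight elements in Coxeter groups}, J. Algebra \textbf{407} (2014), 68--80; arXiv:1310.1021.

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[RC]{RC} C.~Ramos-Cuevas, \emph{On the displacement function of isometries of Euclidean buildings}, arXiv:1405.0895.

\bibitem[RZ]{RZ} M.~Rapoport and Th.~Zink, \emph{A finiteness theorem in the Bruhat-Tits building: an application of Landvogt's embedding theorem}, Indag. Math. (N.S.) \textbf{10} (1999), 449--458.

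\bibitem[Rou]{Rou} G.~Rousseau, \emph{Exercices m\'etriques immobiliers}, Indag. Math. (N.S.) \textbf{12} (2001), 383--405.

\bibitem[St]{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Tits]{Tits} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

\end{thebibliography}

\end{document}
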